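\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist{topsep=4pt,itemsep=2pt}
\setenumerate[1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\KK}{K\!K}
\newcommand{\UKK}{U\!K\!K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\la}{\langle}
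\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}

\title{Lifting homotopies in unbounded $\KK$-theory\\ by functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Van den Dungen and Mesland proved that, for $A$ separable and $B$ $\sigma$-unital, the homotopy classes of unbounded $A$-$B$-cycles form a group isomorphic to $\KK(A,B)$. We give a short proof in which the unbounded lift is a function of a single regular self-adjoint operator. The function is found with Mazur's lemma, and the prescribed endpoints are reached by linear interpolation. We also obtain short proofs of their results on degenerate cycles.
\end{abstract}

\section*{Introduction}

Kasparov's group $\KK(A,B)$ is made from bounded operators on Hilbert modules, taken up to homotopy \cite{Kas80}. The operators that occur in geometry are usually unbounded, and they enter the theory through the \emph{bounded transform}
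\[
\D\mapsto F_\D:=\D(1+\D^2)^{-\frac12}.
\]
Baaj and Julg \cite{BJ83} showed that, for separable $A$, every class is obtained in this way. Their theorem leads to the following question.

\begin{question}
If two unbounded cycles have homotopic bounded transforms, are the cycles themselves homotopic?
\end{question}

Van den Dungen and Mesland \cite{DM20} showed that they are. The results below are theirs, up to formulation, and our contribution is a simpler proof. Throughout, $A$ and $B$ are $\Z_2$-graded $C^*$-algebras, with $A$ separable and $B$ $\sigma$-unital.

\begin{main}\label{main:lift}
Let $(E_0,\D_0)$ and $(E_1,\D_1)$ be unbounded $A$-$B$-cycles. If their bounded transforms are homotopic, then there is an unbounded $A$-$C([0,1],B)$-cycle with endpoints $(E_0,\D_0)$ and $(E_1,\D_1)$. If the bounded transforms are operator-homotopic, this cycle can be taken to be an operator-homotopy.
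\end{main}

Together with surjectivity, which comes out of the same construction, this gives the main theorem of \cite{DM20}.

\begin{main}\label{main:iso}
Homotopy is an equivalence relation on unbounded $A$-$B$-cycles, and the bounded transform induces an isomorphism
\[
\overline{\UKK}(A,B)\xrightarrow{\ \simeq\ }\KK(A,B)
\]
from the semigroup of homotopy classes onto Kasparov's group. The same holds for the semigroup $\UKK(\A,B)$ defined by any countably generated dense $*$-subalgebra $\A\subset A$.
\end{main}

The proof has three steps. Let $(E,F)$ be a homotopy between $F_{\D_0}$ and $F_{\D_1}$.
\begin{enumerate}
\item After a compact perturbation, $F$ \emph{equals} the bounded transform of a regular self-adjoint operator $T$ with endpoints $\D_0$ and $\D_1$. The commutators of $T$ with $A$ need not be bounded.
\item For an odd function $f$ that tends to infinity slowly enough, $f(T)$ has bounded commutators with a prescribed countable set of operators.
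\item If the homotopy is constant near its ends, and $\rho$ is a cut-off function supported there, then $\D=\rho T+(1-\rho)f(T)$ is the required cycle.
\end{enumerate}
Since $\D$ is a function of $T$ and the homotopy parameter, its self-adjointness and regularity are automatic, and its resolvents can be read off. Since commutators are linear, the last step requires no estimates.

The form of Theorem \ref{main:lift} also makes it easy to compare homotopy with the relation $\sim_{oh+d}$ generated by unitary equivalence, operator-homotopy and addition of degenerate cycles.

\begin{main}\label{main:deg}
Every algebraically or spectrally degenerate cycle is homotopic to zero, and two unbounded $A$-$B$-cycles are homotopic if and only if they are related by $\sim_{oh+d}$.
\end{main}

We now compare the argument with earlier work. In \cite{DM20} the lift is $\frac12(Fl^{-1}+l^{-1}F)$, where $l$ is built from a quasicentral approximate unit for an auxiliary $C^*$-algebra $J_F$, subject to seven families of estimates. That this operator defines a cycle rests on results of Kucerovsky \cite{Kuc00} and Mesland--Rennie \cite{MR16}. Its endpoints are then joined to $\D_0$ and $\D_1$ by homotopies controlled through an integral formula for fractional powers, and the three homotopies are glued. Steps (1)--(3) replace all of these ingredients. Kaad \cite{Kaa20} had earlier proved the isomorphism for homotopy modulo spectrally decomposable modules, and a second proof of Theorem \ref{main:iso} in \cite{DM20} builds on his result. More recently, Deeley, Goffeng and Mesland \cite{DGM26} proved the analogous isomorphism for the bordism relation of \cite{DGM18}, by an argument inspired by Kaad's. We do not treat bordism, and we use no result from these papers.

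Several of our ideas are borrowed. From \cite{DM20} we take the plan of lifting the bounded homotopy, the use of a compact operator of the form $t(1-t)k$, and the patching of Lipschitz approximants over a collar. The passage from $\D$ to $f(\D)$ is their \emph{functional dampening}, which extends the powers used in \cite{Kaa20} and the logarithm used in \cite{GMR19}. The series defining $f$ is modelled on the Baaj--Julg construction, and its terms are chosen by the convexity argument that Arveson \cite{Arv77} and Akemann--Pedersen \cite{AP77} used to produce quasicentral approximate units. For operators on a Hilbert space, the range of the bounded transform is compared with the closed unit ball by Prokhorova \cite{Pro21}; step (1) is in the same spirit.

Section \ref{sec:cycles} contains the definitions and steps (1) and (2). Step (3) is carried out in Section \ref{sec:homotopy}, where Theorems \ref{main:lift} and \ref{main:iso} are proved. Section \ref{sec:deg}, which is not needed for those two theorems, proves Theorem \ref{main:deg}.

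\subsubsection*{Notation and conventions}

Hilbert modules are $\Z_2$-graded and countably generated, and representations and commutators are graded. We write $\End^*(E)$ and $\End^0(E)$ for the adjointable and the compact operators on $E$. Strong convergence means pointwise norm convergence on $E$. The symbol $\A$ always denotes a dense $*$-subalgebra of $A$ which is countably generated as a $*$-algebra, and so is the linear span of a countable set.

Put $I:=[0,1]$ and $IB:=C(I,B)$. A Hilbert $IB$-module $E$ carries a central action of $C(I)$ and has fibres $E_t:=E\hot_{\ev_t}B$. The map $E\to E_t$, $\xi\mapsto\xi_t$, is onto, and $\la\xi_t,\eta_t\ra=\la\xi,\eta\ra(t)$. An adjointable or regular operator $T$ on $E$ induces an operator $\ev_t(T)$ on $E_t$, compatibly with functional calculus.

\section{Unbounded cycles}\label{sec:cycles}

A \emph{Kasparov $A$-$B$-module} $(\pi,E,F)$ consists of a representation $\pi$ of $A$ on a Hilbert $B$-module $E$ and an odd $F\in\End^*(E)$ for which $[F,\pi(a)]$, $\pi(a)(F-F^*)$ and $\pi(a)(F^2-1)$ are compact for all $a\in A$. It is \emph{degenerate} if these operators vanish. A \emph{homotopy} is a Kasparov $A$-$IB$-module, regarded as joining its fibres at $0$ and $1$ up to unitary equivalence. The homotopy classes form the abelian group $\KK(A,B)$. A homotopy given by a norm-continuous path of operators, with $\pi$ and $E$ fixed, is an \emph{operator-homotopy}.

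An odd operator $F'$ is a \emph{locally compact perturbation} of $F$ if $\pi(a)(F'-F)$ and $(F'-F)\pi(a)$ are compact for all $a$. The line segment from $F$ to $F'$ is then an operator-homotopy. One such perturbation is the \emph{normalisation} $c(\frac12(F+F^*))$, where $c(x):=\max(-1,\min(x,1))$; see \cite[\S17.4]{Bla98}. It is a self-adjoint contraction, and it equals $F$ in every fibre where $F$ is already a self-adjoint contraction.

For an odd regular self-adjoint operator $\D$, let $\Lip(\D)$ be the space of those $w\in\End^*(E)$ which preserve $\Dom\D$ and for which $[\D,w]$ extends to an adjointable operator. Let $\Lip^0(\D)$ be the subspace on which $w(1+\D^2)^{-\frac12}$ and $w^*(1+\D^2)^{-\frac12}$ are compact. Both spaces are graded, so in proofs we may take $w$ homogeneous. We then write $\epsilon:=(-1)^{\deg w}$.

\begin{defn}[\cite{DM20}]
An \emph{unbounded $A$-$B$-cycle} $(\pi,E,\D)$ consists of a representation $\pi$ of $A$ on a Hilbert $B$-module $E$ and an odd regular self-adjoint operator $\D$ such that $\pi(A)$ lies in the norm closure of $\Lip^0(\D)$. We call it an \emph{$\A$-cycle} if $\pi(\A)\subset\Lip^0(\D)$.
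\end{defn}

The $\A$-cycles are unbounded Kasparov modules in the sense of \cite{BJ83}. Both classes of cycles are closed under direct sums, because $\Lip^0(\D)\oplus\Lip^0(\D')\subset\Lip^0(\D\oplus\D')$.

\subsection{Regular self-adjoint operators}

We use four standard facts, for which the general reference is \cite[Chapters 9 and 10]{Lan95}.
\begin{enumerate}[(R1)]
\item The map $T\mapsto F_T$ is a bijection from the regular self-adjoint operators on $E$ onto the self-adjoint contractions $G$ for which $1-G^2$ has dense range \cite[Theorem 10.4]{Lan95}. The operator $T$ is odd if and only if $F_T$ is.

\item Let $\Phi\colon C_0(X)\to\End^*(E)$ be a nondegenerate $*$-homomorphism and let $g\colon X\to\R$ be continuous. Then the rule $\Phi(u)\xi\mapsto\Phi(gu)\xi$ on $\Phi(C_c(X))E$ defines an operator whose closure $\Phi(g)$ is regular and self-adjoint. Moreover, $v(\Phi(g))=\Phi(v\circ g)$ for $v\in C_b(\R)$. In particular,
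\[
\E_T:=\{u(T)\xi: u\in C_c(\R),\ \xi\in E\}
\]
is a core for every continuous function of a regular self-adjoint operator $T$. An odd function of an odd operator is odd.

\item A positive operator $p$ has dense range if and only if $(1+np)^{-1}\to0$ strongly as $n\to\infty$. If $0\le h\le p$ and $h$ has dense range, then so has $p$ \cite[Corollary 10.2]{Lan95}. There is an even compact operator $k$ with dense range and $0\le k\le\frac12$: rescale the even part of a strictly positive element of $\End^0(E)$.

\item Let $S$ be odd, regular and self-adjoint, with core $\E$. Let $w,d\in\End^*(E)$ with $w$ homogeneous. Then $w\in\Lip(S)$ and $[S,w]=d$ if and only if
\begin{equation}\label{eq:form}
\la S\eta,w\xi\ra-\epsilon\la\eta,wS\xi\ra=\la\eta,d\xi\ra\qquad(\xi,\eta\in\E).
\end{equation}
Indeed, \eqref{eq:form} extends by continuity to $\xi,\eta\in\Dom S$, and then says that $w\xi\in\Dom S^*=\Dom S$ and $Sw\xi=\epsilon wS\xi+d\xi$.
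\end{enumerate}

\subsection{The bounded transform}

For an odd regular self-adjoint operator $T$ on $E$, define
\[
Q(T):=\big\{w\in\End^*(E): [F_T,w],\ wu(T),\ u(T)w\in\End^0(E)\text{ for all }u\in C_0(\R)\big\}.
\]
This is a norm-closed graded subspace. It suffices to test the last two conditions on one nowhere vanishing $u$, since then $uC_0(\R)$ is dense in $C_0(\R)$. As $1-F_T^2=(1+T^2)^{-1}$, it follows that
\begin{equation}\label{eq:Kas}
(\pi,E,F_T)\text{ is a Kasparov module}\iff\pi(A)\subset Q(T).
\end{equation}
Suppose that $w$ satisfies these last two conditions, and that $\chi$ is an odd continuous function with a finite limit $\chi(\infty)$ at $+\infty$. Then $\chi(x)-\chi(\infty)x(1+x^2)^{-\frac12}$ lies in $C_0(\R)$, so
\begin{equation}\label{eq:chi}
[\chi(T),w]-\chi(\infty)[F_T,w]\in\End^0(E).
\end{equation}

The next lemma goes back to \cite{BJ83}. We include a proof for completeness.

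\begin{lem}\label{lem:BJ}
We have $\Lip^0(\D)\subset Q(\D)$. Consequently, the bounded transform of an unbounded cycle is a Kasparov module.
\end{lem}
\begin{proof}
Let $w\in\Lip^0(\D)$ be homogeneous. The operators $wu(\D)$ and $u(\D)w$ are compact for all $u\in C_0(\R)$. With $R_\lambda:=(\D+i\lambda)^{-1}$ for real $\lambda\ne0$, we have
\[
R_\lambda w-\epsilon wR_{\epsilon\lambda}=-\epsilon R_\lambda[\D,w]R_{\epsilon\lambda}.
\]
Put $u_\lambda(x):=x(x^2+\lambda^2)^{-1}$, so that $u_\lambda(\D)=\frac12(R_\lambda+R_{-\lambda})$. Averaging the identity over $\pm\lambda$ shows that the compact operator $[u_\lambda(\D),w]$ has norm at most $\lambda^{-2}\|[\D,w]\|$. Now $\int_1^ru_\lambda(x)\,d\lambda=\arctan(x)-\arctan(x/r)$, and $\arctan(\D/r)\to0$ strongly as $r\to\infty$. Hence
\[
[\arctan(\D),w]=\int_1^\infty[u_\lambda(\D),w]\,d\lambda
\]
is a norm-convergent integral of compact operators. By \eqref{eq:chi}, $[F_\D,w]$ is compact. The last assertion follows from \eqref{eq:Kas}, since $Q(\D)$ is closed.
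\end{proof}

\subsection{The lifting construction}

We first produce an unbounded operator, paying no attention to commutators.

\begin{lem}\label{lem:T}
Let $F$ be an odd self-adjoint contraction on $E$.
\begin{enumerate}
\item There is an odd regular self-adjoint operator $T$ such that $F_T-F$ is compact.
\item If $E$ is a Hilbert $IB$-module and $\ev_j(F)=F_{\D_j}$ for regular self-adjoint operators $\D_j$ $(j=0,1)$, then $T$ can be chosen with $\ev_j(T)=\D_j$.
\end{enumerate}
\end{lem}
\begin{proof}
For an even compact operator $h$ with $0\le h\le1$, set
\[
G:=(1-h)F(1-h),\qquad p:=1-G^2.
\]
Then $G$ is an odd self-adjoint contraction and $G-F$ is compact. Since $G^2\le(1-h)^2\le1-h$, we have $p\ge h$. By (R1), $G$ is a bounded transform as soon as $p$ has dense range.

Let $k$ be as in (R3). For (1), take $h:=k$. For (2), take $h:=t(1-t)k$, where $t$ is the coordinate on $I$. Then $\ev_j(G)=F_{\D_j}$, so $\ev_j(p)=(1+\D_j^2)^{-1}$ has dense range. For $0<t<1$, the operator $\ev_t(p)\ge t(1-t)\ev_t(k)$ has dense range as well. Thus, for $\xi\in E$, the continuous functions
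\[
t\mapsto\big\|\big((1+np)^{-1}\xi\big)_t\big\|
\]
decrease pointwise to zero as $n\to\infty$. By Dini's theorem they converge uniformly, so $p$ has dense range by (R3). Hence $G=F_T$, and $\ev_j(T)=\D_j$ because the bounded transform is injective.
\end{proof}

As in \cite{DM20}, a \emph{dampening function} is an odd continuous function $f\colon\R\to\R$ with $f(x)\to\infty$ and $f(x)/x\to0$ as $x\to\infty$. The key point is that dampening can \emph{create} bounded commutators where there were none.

\begin{prop}\label{prop:damp}
Let $T$ be odd, regular and self-adjoint, and let $W\subset Q(T)$ be countable. Then there is a strictly increasing dampening function $f$ with $W\subset\Lip^0(f(T))$.
\end{prop}
\begin{proof}
We may assume that $W=\{w_1,w_2,\dots\}$ consists of homogeneous elements. For $r=1,2,\dots$, let $\chi_r$ be the odd function with $\chi_r(x)=\min(1,\max(0,x-r))$ for $x\ge0$. The contractions $\chi_r(T)$ tend strongly to zero, since they eventually annihilate each vector of $\E_T$.

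Fix $w\in W$. The operators $y_r:=[\chi_r(T),w]$ are compact by \eqref{eq:chi}, are uniformly bounded, and tend strongly to zero. Hence $\|y_rz\|\to0$ for every compact $z$. It follows that $y_r\to0$ strongly in every nondegenerate representation of $\End^0(E)$, and so $\omega(y_r)\to0$ for every state $\omega$. States span the dual space, so $y_r\to0$ \emph{weakly} in the Banach space $\End^0(E)$.

By Mazur's lemma, the convex hull of a weakly null sequence contains elements of arbitrarily small norm. For each $n\ge1$, apply this in $\End^0(E)^{\oplus n}$ to the tuples $([\chi_r(T),w_i])_{i\le n}$ with $r\ge n^2$. We obtain a finite convex combination $\psi_n$ of the functions $\chi_r$, $r\ge n^2$, such that
\begin{equation}\label{eq:psi}
\big\|[\psi_n(T),w_i]\big\|\le2^{-n}\qquad(i\le n).
\end{equation}
Put $\psi_0(x):=x(1+x^2)^{-\frac12}$ and
\[
f:=\sum_{n\ge0}\psi_n.
\]
Each $\psi_n$ is odd and nondecreasing, tends to $1$ at $+\infty$, and vanishes on $[-n^2,n^2]$. So the sum is locally finite, $f(x)\to\infty$ as $x\to\infty$, and $f(x)\le1+\sqrt x$ for $x\ge0$. Thus $f$ is a dampening function, and the term $\psi_0$ makes it strictly increasing.

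For $w\in W$, the series $d:=\sum_n[\psi_n(T),w]$ converges in norm by \eqref{eq:psi}. For $\xi\in\E_T$, the sum $f(T)\xi=\sum_n\psi_n(T)\xi$ is finite. Hence \eqref{eq:form} holds for $S=f(T)$ on the core $\E_T$, and $w\in\Lip(f(T))$. Finally, $(1+f^2)^{-\frac12}\in C_0(\R)$ and $w\in Q(T)$, so $w\in\Lip^0(f(T))$.
\end{proof}

These two results already contain the surjectivity theorem of Baaj and Julg.

\begin{coro}\label{coro:surj}
For every Kasparov module $(\pi,E,F)$ there is an $\A$-cycle $(\pi,E,\D)$ such that $F_\D$ is a locally compact perturbation of $F$.
\end{coro}
\begin{proof}
Normalise $F$ and take $T$ from Lemma \ref{lem:T}(1). Then $\pi(A)\subset Q(T)$ by \eqref{eq:Kas}. Apply Proposition \ref{prop:damp} to a countable set spanning $\pi(\A)$, and put $\D:=f(T)$. The difference $F_\D-F_T$ is a $C_0$-function of $T$, so its products with $\pi(A)$ are compact.
\end{proof}

\section{The unbounded homotopy relation}\label{sec:homotopy}

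\begin{defn}[\cite{DM20}]
Two unbounded $A$-$B$-cycles are \emph{homotopic} if they are unitarily equivalent to the fibres at $0$ and $1$ of an unbounded $A$-$IB$-cycle. This cycle is an \emph{operator-homotopy} if its module has the form $C(I,E)$, with a representation of $A$ that is constant along $I$. A homotopy of $\A$-cycles is required to be an $\A$-cycle itself.
\end{defn}

We write $\overline{\UKK}(A,B)$ and $\UKK(\A,B)$ for the homotopy classes of unbounded cycles and of $\A$-cycles. We do not assume that homotopy is transitive; this will follow from the lifting theorem.

\subsection{Linear interpolation}

\begin{lem}\label{lem:interp}
Let $T$ be an odd regular self-adjoint operator on a Hilbert $IB$-module $E$, let $f$ be a dampening function, and let $\rho\colon I\to[0,1]$ be continuous. Then the closure $\D$ of
\[
\rho T+(1-\rho)f(T)\colon\E_T\to E
\]
is odd, regular and self-adjoint, and $\ev_t(\D)=\ev_t(T)$ whenever $\rho(t)=1$. If $w\in\Lip^0(f(T))$ and $\rho w\in\Lip(T)$, then $w\in\Lip^0(\D)$.
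\end{lem}
\begin{proof}
The formula $\Phi(\phi\otimes u):=\phi\,u(T)$ defines a nondegenerate representation of $C_0(I\times\R)$ with $\Phi(C_c(I\times\R))E=\E_T$. We have $\D=\Phi(g)$, where
\[
g(t,x):=\rho(t)x+(1-\rho(t))f(x)
\]
is odd in $x$. The first assertions therefore follow from (R2).

Let $w$ be as in the statement, and homogeneous. Since $\rho$ is central, the identities \eqref{eq:form} for $T$ and $f(T)$ on the common core $\E_T$ add up to the identity for $\D$. Thus $w\in\Lip(\D)$, with
\[
[\D,w]=[T,\rho w]+(1-\rho)[f(T),w].
\]
The function $(1+f^2)^{-\frac12}$ vanishes nowhere, so $wu(T)$ and $w^*u(T)$ are compact for all $u\in C_0(\R)$. Hence $w\Phi(v)$ and $w^*\Phi(v)$ are compact for all $v\in C_0(I\times\R)$. We may take $v=(1+g^2)^{-\frac12}$, because $g(t,x)\ge\min(x,f(x))$ tends to infinity with $x$, uniformly in $t$. This gives $w\in\Lip^0(\D)$.
\end{proof}

\subsection{From bounded to unbounded homotopies}

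The following statement contains Theorem \ref{main:lift}.

\begin{thm}\label{thm:lift}
Let $(\pi_j,E_j,\D_j)$, $j=0,1$, be unbounded $A$-$B$-cycles whose bounded transforms are joined by a homotopy $(\pi,E,F)$. Then the two cycles are homotopic. If both are $\A$-cycles, the unbounded homotopy can be taken to be an $\A$-cycle. If $(\pi,E,F)$ is an operator-homotopy, it can be taken to be an operator-homotopy.
\end{thm}
\begin{proof}
Identify the fibre of $(\pi,E,F)$ at $j$ with $(\pi_j,E_j,F_{\D_j})$. Normalising $F$ does not change these fibres. Lemma \ref{lem:T}(2) and \eqref{eq:Kas} then give an odd regular self-adjoint operator $T$ with
\begin{equation}\label{eq:T}
\pi(A)\subset Q(T),\qquad\ev_j(T)=\D_j.
\end{equation}

Next we make the homotopy constant near its ends. Let $\varphi\colon I\to I$ be continuous and equal to $j$ on $U_j$, where $U_0:=[0,\frac13)$ and $U_1:=(\frac23,1]$. Replace $(\pi,E,T)$ by its pull-back $(\pi\hot1,E\hot_{\varphi^*}IB,T\hot1)$. Pull-back preserves compact operators \cite[Proposition 4.7]{Lan95}, so \eqref{eq:T} still holds. Over $U_j$ the triple is now the constant family $(\pi_j,C_0(U_j,E_j),\D_j)$. Hence, for $\sigma\in C_0(U_j)$ and $v\in\End^*(E_j)$, the product $\sigma v$ is an adjointable operator on $E$, and it is compact if $v$ is. Since $[T,\sigma v]=\sigma[\D_j,v]$ and $\sigma v\,u(T)=\sigma\,vu(\D_j)$ for $v\in\Lip^0(\D_j)$ and $u\in C_0(\R)$, we obtain, using Lemma \ref{lem:BJ},
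\begin{equation}\label{eq:collar}
v\in\Lip^0(\D_j)\implies\sigma v\in\Lip^0(T)\subset Q(T).
\end{equation}

Choose $\rho_j,\sigma_j\in C_0(U_j)$ with values in $[0,1]$ such that $\rho_j(j)=1$ and $\sigma_j\rho_j=\rho_j$. Put $\rho:=\rho_0+\rho_1$ and
\[
L:=\{w\in Q(T):\rho w\in\Lip(T)\}.
\]
For $a\in A$ and $v_j\in\Lip^0(\D_j)$, consider
\[
w:=(1-\sigma_0-\sigma_1)\pi(a)+\sigma_0v_0+\sigma_1v_1.
\]
By \eqref{eq:T} and \eqref{eq:collar}, $w\in Q(T)$ and $\rho w=\rho_0v_0+\rho_1v_1\in\Lip(T)$. So $w\in L$, and
\[
\|w-\pi(a)\|\le\max_j\|v_j-\pi_j(a)\|.
\]
It follows that $\pi(A)\subset\overline L$. As $A$ is separable, there is a countable set $W\subset L$ with $\pi(A)\subset\overline W$.

Proposition \ref{prop:damp} provides a dampening function $f$ with $W\subset\Lip^0(f(T))$. By Lemma \ref{lem:interp}, the operator
\[
\D:=\overline{\rho T+(1-\rho)f(T)}
\]
satisfies $W\subset\Lip^0(\D)$ and $\ev_j(\D)=\D_j$. Thus $(\pi,E,\D)$ is the required homotopy.

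If the given cycles are $\A$-cycles and $a\in\A$, the choice $v_j=\pi_j(a)$ gives $w=\pi(a)$. So $\pi(\A)\subset L$, and we include in $W$ a countable set spanning $\pi(\A)$. Finally, the module and the representation were altered only by the pull-back, which takes a constant family to a constant family. This proves the statement about operator-homotopies.
\end{proof}

\begin{remark}
The lifting theorem \cite[Theorem A]{DM20} is stated on the original module $E$, with dampened endpoints. It also follows at once. Take $T$ as in \eqref{eq:T}, and countable sets $W_j\subset\Lip^0(\D_j)$ with $\pi_j(A)\subset\overline{W_j}$. Apply Proposition \ref{prop:damp} to $T\oplus\D_0\oplus\D_1$, over $IB\oplus B\oplus B$, and to the union of $W_0$, $W_1$ and a countable set spanning $\pi(\A)$. Then $(\pi,E,f(T))$ is an $\A$-cycle with endpoints $f(\D_j)$, and $W_j\subset\Lip^0(f(\D_j))$. The operator-homotopy from $\D_j$ to $f(\D_j)$ is Lemma \ref{lem:interp} for a constant family and $\rho(t)=1-t$.
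\end{remark}

\subsection{The isomorphism with \texorpdfstring{$\KK$}{KK}-theory}

\begin{proof}[Proof of Theorem \ref{main:iso}]
By Lemma \ref{lem:BJ}, applied over $B$ and over $IB$, the bounded transform takes cycles to Kasparov modules and homotopies to homotopies. Together with Theorem \ref{thm:lift}, this shows that two cycles are homotopic if and only if their bounded transforms have the same class in $\KK(A,B)$. Hence homotopy is an equivalence relation compatible with direct sums, and the induced map $\overline{\UKK}(A,B)\to\KK(A,B)$ is additive and injective. It is surjective by Corollary \ref{coro:surj}. Each step applies equally to $\A$-cycles.
\end{proof}

\section{Degenerate cycles}\label{sec:deg}

Following \cite{DM20}, a cycle $(\pi,E,\D)$ is \emph{algebraically degenerate} if $\pi=0$. It is \emph{spectrally degenerate} if $\D$ is invertible and $\gamma:=\sgn(\D)$ satisfies
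\begin{equation}\label{eq:gamma}
\pi(A)\subset\overline{\{w\in\Lip^0(\D):[\gamma,w]=0\}}.
\end{equation}

\subsection{Null-homotopies}

An algebraically degenerate cycle is joined to zero by the constant family on $C_0((0,1],E)$. Spectrally degenerate cycles are covered by the next lemma, which does not need $A$ to be separable. It uses the familiar device of adding a large mass term; compare the weakly degenerate cycles of \cite{DGM18}.

\begin{lem}\label{lem:null}
Let $(\pi,E,\D)$ be an unbounded cycle. Suppose that $\gamma$ is an odd self-adjoint unitary which satisfies \eqref{eq:gamma} and $\la\D\xi,\gamma\xi\ra+\la\gamma\xi,\D\xi\ra\ge0$ for $\xi\in\Dom\D$. Then the cycle is homotopic to zero.
\end{lem}
\begin{proof}
For $t\in(0,1]$, put $s:=t^{-1}-1$ and $\D_t:=\D+s\gamma$. This bounded perturbation of $\D$ is regular and self-adjoint, and $\la\D_t\xi,\D_t\xi\ra\ge s^2\la\xi,\xi\ra$. The resolvents $R_t^\pm:=(\D_t\pm i)^{-1}$ are therefore norm-continuous in $t$ and tend to zero in norm as $t\to0$.

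On $\widetilde E:=C_0((0,1],E)$, let $\widetilde\D$ act by $(\widetilde\D\xi)_t:=\D_t\xi_t$, on those $\xi$ for which this defines an element of $\widetilde E$. This operator is densely defined and symmetric, and $\widetilde\D\pm i$ has the inverse $R^\pm$. So it is regular and self-adjoint.

Let $w\in\Lip^0(\D)$ with $[\gamma,w]=0$. Then $w$ preserves $\Dom\widetilde\D$, and $[\widetilde\D,w]=[\D,w]$. Moreover, $wR_t^\pm=wR_1^\pm(1-s\gamma R_t^\pm)$ is compact for each $t$, so $wR^\pm\in C_0((0,1],\End^0(E))=\End^0(\widetilde E)$. The same holds for $w^*$. Hence $(\pi,\widetilde E,\widetilde\D)$ is a cycle, with fibres $0$ and $(\pi,E,\D)$.
\end{proof}

\begin{remark}
Let $E^\op$ be $E$ with the grading reversed, and let $\pi^\op(a):=(-1)^{\deg a}\pi(a)$. The lemma applies to $(\pi\oplus\pi^\op,E\oplus E^\op,\D\oplus-\D)$, with $\gamma$ the flip of the two summands. This recovers the additive inverses that are constructed in \cite{DM20} without separability.
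\end{remark}

\subsection{Operator-homotopies modulo degenerate cycles}

Here we use, as \cite{DM20} does, the following theorem of Kasparov \cite[\S6, Theorem 1]{Kas80}. For $A$ separable and $B$ $\sigma$-unital, two homotopic Kasparov modules become operator-homotopic, up to unitary equivalence, after a suitable degenerate module is added to each.

\begin{lem}\label{lem:deglift}
Let $M=(\pi,E,F)$ be a degenerate Kasparov module, and put $N:=(0,E^\op,0)$. Then $M\oplus N$ is operator-homotopic to the bounded transform of a spectrally degenerate $\A$-cycle.
\end{lem}
\begin{proof}
Normalising $F$ changes it by an operator annihilated on both sides by $\pi(A)$, so we may assume that $F$ is a self-adjoint contraction. On $E\oplus E^\op$, the usual dilation
\[
\gamma:=\begin{pmatrix}F&(1-F^2)^{\frac12}\\(1-F^2)^{\frac12}&-F\end{pmatrix}
\]
is an odd self-adjoint unitary. It is a locally compact perturbation of $F\oplus0$, and $[\gamma,\pi(a)\oplus0]=0$ for all $a\in A$.

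Lift $\gamma$ as in Corollary \ref{coro:surj}, replacing $k$ by $\frac12(k+\gamma k\gamma)$ in Lemma \ref{lem:T} so that $k\gamma=\gamma k$. Since $k\le\frac12$, the operator $F_T=(1-k)^2\gamma$ is invertible with sign $\gamma$. As $f$ is odd and strictly increasing, the lift $f(T)$ is also invertible with sign $\gamma$. It is therefore spectrally degenerate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:deg}]
We have seen that degenerate cycles are homotopic to zero, so $\sim_{oh+d}$ implies homotopy. Conversely, let $X_0$ and $X_1$ be homotopic cycles, and write $\beta$ for the bounded transform. Kasparov's theorem gives degenerate modules $M_j$ such that $\beta(X_0)\oplus M_0$ and $\beta(X_1)\oplus M_1$ are operator-homotopic. By Lemma \ref{lem:deglift}, there are algebraically degenerate cycles $N_j=\beta(N_j)$ and spectrally degenerate cycles $S_j$ such that $M_j\oplus N_j$ is operator-homotopic to $\beta(S_j)$. Adding $N_0\oplus N_1$ to both sides, we find that
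\[
X_0\oplus S_0\oplus N_1\qquad\text{and}\qquad X_1\oplus S_1\oplus N_0
\]
have operator-homotopic bounded transforms. By Theorem \ref{thm:lift} these two cycles are operator-homotopic, so $X_0\sim_{oh+d}X_1$.
\end{proof}

If the given cycles are $\A$-cycles, then so are all the cycles and homotopies constructed in this section. Theorem \ref{main:deg} therefore holds for $\A$-cycles as well.

\end{document}
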